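\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\Kin}{K^{\rm in}}
\newcommand{\Kout}{K^{\rm out}}

\begin{document}
\title[A Short Proof of Singularity for the Generalized SQG Equation]
{A Short Proof of Finite Time Singularity \\ for the Generalized SQG Equation on the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Zlato\v s's theorem that the generalized SQG equation on the half-plane with $\alpha\in(0,\frac14]$ is locally well-posed in anisotropic weighted Lipschitz spaces, and that some smooth initial data lead to finite time blow-up. The pointwise barrier argument used so far, which requires nearly sharp constants, is replaced by a differential inequality for one weighted integral of $1-\tht$. No numerical constants need to be compared, and the inequality holds for all $\alpha\in(0,\frac12)$.
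\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

The generalized surface quasi-geostrophic (g-SQG) equation with parameter $\alpha\in(0,\frac12)$ is the transport equation
\begin{equation} \label{1.1}
\partial_t\tht+u\cdot\nabla\tht=0
\end{equation}
whose velocity is a multiple of $\nabla^\perp(-\Delta)^{-1+\alpha}\tht$. The endpoints $\alpha=0$ and $\alpha=\frac12$ give the 2D Euler and SQG equations. We work on the half-plane $H:=\bbR\times\bbR^+$ with the Dirichlet Laplacian, and normalize the velocity so that $u(t,\cdot)=u[\tht(t,\cdot)]$, where
\begin{equation} \label{1.2}
u[f](x):=\int_H \big(K(x-y)-K(x-\bar y)\big)f(y)\,dy, \qquad K(z):=\frac{(z_2,-z_1)}{|z|^{2+2\alpha}},
\end{equation}
and $\bar y:=(y_1,-y_2)$.

Kiselev and \v Sver\'ak \cite{KS} obtained double-exponential gradient growth for the Euler equation on a disk, using odd data that equal $\pm1$ outside a thin strip around the axis of symmetry. Kiselev, Ryzhik, Yao, and Zlato\v s \cite{KRYZ} showed that such a configuration produces a finite time singularity for g-SQG patches on $H$ when $\alpha<\frac1{24}$. Gancedo and Patel \cite{GanPat} extended this to $\alpha<\frac16$, and Miao, Tan, Xue, and Xue \cite{MTXX} to more general kernels; see also Jeon and Zlato\v s \cite{JeoZla} for touching patches on the plane. For the PDE itself, local well-posedness when $\alpha\le\frac14$ was proved by Zlato\v s \cite{Zla} and, independently and for compactly supported data, by Jeong, Kim, and Yao \cite{JKY}. Blow-up in this whole range was established in \cite{Zla}, and we know of no other proof of it.

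The singularity proofs in \cite{KRYZ,GanPat,MTXX,Zla} show that the set $\{\tht=1\}$ contains a trapezoid that expands until it reaches the origin. They bound the velocity at each point of the leading edges of the trapezoid, allowing for the least favorable values of $\tht$ outside it. The favorable and unfavorable contributions then have the same order of magnitude, so the outcome depends on their constants. To reach $\alpha=\frac14$, the paper \cite{Zla} determines the worst case almost exactly and evaluates the resulting integrals. The inequality obtained in this way fails beyond $\alpha\approx0.257$.

We keep the initial data and the geometry of these works, but follow the \emph{deficit} $1-\tht$ in the quadrant $Q:=\bbR^+\times\bbR^+$, and estimate its velocity only on average. If there were no deficit, then $x_2-x_1$ would increase along trajectories at a rate of at least $2|x|^{1-2\alpha}$. The deficit can slow this drift down only through an antisymmetric kernel, so its unfavorable action on itself averages to zero. This cancellation survives, up to a small error, when we localize by considering (a truncation of)
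\begin{equation} \label{1.3}
\int_Q\frac{\rho(t,x)}{(R(t)+x_2-x_1)^2}\,dx.
\end{equation}
Here $\rho$ is the part of the deficit that starts in a thin strip along the vertical axis, and $R(t)$ decreases to 0 in finite time. We show that this integral stays small, which forces $\tht$ to equal 1 at distance about $R(t)$ from the origin.

To state the results, let $\kappa(s):=\min\{s^\beta,1\}$ for $\beta\in(0,1)$, and let $X_\beta$ be the space of locally Lipschitz functions on $H$ with finite norm
\[
\|f\|_{X_\beta}:=\|f\|_{L^1}+\|f\|_{L^\infty}+\|f\|_{\dot W^{1,\infty}_\beta},
\qquad
\|f\|_{\dot W^{1,\infty}_\beta}:=\|\partial_{1}f\|_{L^\infty}+\|\kappa(x_2)\partial_{2}f\|_{L^\infty}.
\]
As in \cite{Zla}, a \emph{classical solution} is a locally Lipschitz function of $(t,x)$ that satisfies \eqref{1.1} almost everywhere. The following is Theorem 1.1 of \cite{Zla}.

\begin{theorem} \label{T.1.1}
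Let $\alpha\in(0,\frac14]$ and $\beta\in[2\alpha,1-2\alpha]$.

(i) Each $\tht_0\in X_\beta$ is the initial value of a unique classical solution $\tht\in L^\infty_{\rm loc}([0,T_{\tht_0});X_\beta)$ to \eqref{1.1}, whose maximal time of existence satisfies $T_{\tht_0}\ge c_{\alpha,\beta}\|\tht_0\|_{X_\beta}^{-1}$ for some $c_{\alpha,\beta}>0$. If $T_{\tht_0}<\infty$, then $\|\tht(t,\cdot)\|_{\dot W^{1,\infty}_\beta}\to\infty$ as $t\to T_{\tht_0}$.

(ii) We have $T_{\tht_0}<\infty$ for some $\tht_0\in C^\infty_c(\overline H)\subseteq X_\beta$.
\end{theorem}

Part (ii) will follow quickly from the next result, in which neither regularity of $\tht$ nor the restriction $\alpha\le\frac14$ plays any role.

\begin{theorem} \label{T.1.2}
Let $\alpha\in(0,\frac12)$, let $\eps>0$ be small enough (depending only on $\alpha$), and put
\[
T:=\alpha^{-1}\eps^\alpha \qquad\text{and}\qquad R(t):=(\eps^\alpha-\alpha t)^{1/\alpha}.
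\]
Assume that $\tht:[0,T)\times H\to\bbR$ is measurable and odd in $x_1$, that $\tht_0:=\tht(0,\cdot)$ satisfies
\begin{equation} \label{1.4}
\chi_{(\eps^2,2)\times(0,2)}\le\tht_0\le\chi_{(0,3)^2} \qquad\text{on $Q$,}
\end{equation}
and that there are measure-preserving homeomorphisms $\Phi_t:Q\to Q$ with $\Phi_0={\rm Id}$ and
\begin{equation} \label{1.5}
\partial_t\Phi_t(a)=u[\tht(t,\cdot)](\Phi_t(a)), \qquad \tht(t,\Phi_t(a))=\tht_0(a)
\end{equation}
for all $(t,a)\in[0,T)\times Q$. Then for each $t\in[0,T)$ we have $\tht(t,\cdot)=1$ almost everywhere on
\[
\{x\in Q \,|\, |x|<1 \text{ and } x_2<x_1-R(t)\}.
\]
\end{theorem}

{\it Remarks.}
1. Theorem \ref{T.1.2} also covers patches, as long as they are transported by a flow as in \eqref{1.5}. It does not assert that such a flow exists.
\smallskip

2. The PDE is ill-posed in $X_\beta$ when $\beta\notin[2\alpha,1-2\alpha]$, and in particular when $\alpha>\frac14$. This is a separate theorem of \cite{Zla} (see also \cite{JKY}), which we neither use nor reprove.
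\smallskip

Our proofs assume only standard facts about flows of Lipschitz vector fields, but several of the ideas come from earlier work. Symmetrization of the Biot-Savart kernel on a quadrant was used by Iftimie, Sideris, and Gamblin \cite{ISG} to obtain monotonicity of first moments of the Euler vorticity, and symmetrization against a cutoff is a basic tool in vorticity confinement \cite{Mar,ISG}. The state without any deficit is the analog of the Bahouri-Chemin solution \cite{BC}, and proofs of blow-up by singularly weighted integrals are familiar from one-dimensional models such as \cite{CCF}. What we add is the application of symmetrization to the deficit, with the moving weight in \eqref{1.3}.

In part (i) we use the vertical stretching from \cite{Zla}. The velocity bounds in Lemma \ref{L.2.1} are those of \cite{Zla,JKY}, and \eqref{2.2} appears in \cite{JKY}. We shorten the derivation of these bounds, and then obtain existence and uniqueness from a single contraction estimate.

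\bigskip\noindent
{\bf Organization of the Paper.}
We prove Theorem \ref{T.1.1}(i) in Section \ref{S2}, and Theorems \ref{T.1.1}(ii) and \ref{T.1.2} in Section \ref{S3}. The proof of Theorem \ref{T.1.2} needs only \eqref{2.1}--\eqref{2.4} from Section \ref{S2}.

\section{Proof of Theorem \ref{T.1.1}(i)} \label{S2}

Constants $C$ may change from line to line. They depend only on $\alpha$, and also on $\beta$ in estimates that involve it. We write $B_r(x)$ for open disks, and $B_r:=B_r(0)$.

We start with bounds that hold for all $\alpha\in(0,\frac12)$ and $f\in L^1(H)\cap L^\infty(H)$. The second component of \eqref{1.2} is $u_2[f](x)=\int_HP(x,y)f(y)\,dy$, where
\begin{equation} \label{2.1}
P(x,y):=(y_1-x_1)\left(\frac1{|x-y|^{2+2\alpha}}-\frac1{|x-\bar y|^{2+2\alpha}}\right).
\end{equation}
For $x,y\in H$ we have $|x-y|\le|x-\bar y|\le|x-y|+2x_2$. So $P(x,y)$ has the sign of $y_1-x_1$, and the inequality $1-s^{2+2\alpha}\le3(1-s)$ for $s\in[0,1]$ gives
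\begin{equation} \label{2.2}
|P(x,y)|\le\frac{6x_2}{|x-y|^{1+2\alpha}(|x-y|+x_2)}.
\end{equation}
By scaling, for any $\ell>0$ we have
\begin{equation} \label{2.3}
\int_{\bbR^2}\frac{dz}{|z|^{1+2\alpha}(|z|+\ell)}=C\ell^{-2\alpha}.
\end{equation}
Since also $K$ is integrable on $B_1$ and bounded outside it, we obtain
\begin{equation} \label{2.4}
\|u[f]\|_{L^\infty}\le C(\|f\|_{L^1}+\|f\|_{L^\infty}) \qquad\text{and}\qquad |u_2[f](x)|\le Cx_2^{1-2\alpha}\|f\|_{L^\infty}.
\end{equation}

If $f$ is extended oddly in $x_2$, then $u[f]=K*f$. This field is divergence-free because $K$ is a multiple of $\nabla^\perp|z|^{-2\alpha}$. Fix $\zeta\in C_c^\infty(B_1)$ that equals 1 near the origin, and for $r>0$ let $\Kin_r:=\zeta(\cdot/r)K$ and $\Kout_r:=K-\Kin_r$. Then $\Kout_1$ is bounded and Lipschitz, and
\begin{equation} \label{2.5}
\|\Kin_r\|_{L^1}\le Cr^{1-2\alpha}, \qquad \|\nabla\Kout_r\|_{L^1}\le Cr^{-2\alpha}.
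\end{equation}

Now let $\alpha,\beta$ be as in Theorem \ref{T.1.1}, so that
\begin{equation} \label{2.6}
\min\{s^{1-2\alpha},1\}\le\kappa(s)\le\min\{s^{2\alpha},1\}.
\end{equation}
Let $\Lambda:H\to H$ be the inverse of $x\mapsto(x_1,\int_0^{x_2}\kappa(s)^{-1}ds)$, and note that $\Lambda$ is 1-Lipschitz. For a function $f$ and a vector field $v$ on $H$, define
\[
\tilde f:=f\circ\Lambda \qquad\text{and}\qquad \tilde v:=\left(v_1,\frac{v_2}{\kappa(x_2)}\right)\circ\Lambda.
\]
Then $\Lambda$ maps trajectories of $\tilde v$ to those of $v$, and $\nabla\tilde f=(\partial_1f,\kappa(x_2)\partial_2f)\circ\Lambda$. In particular, $\|f\|_{\dot W^{1,\infty}_\beta}$ is comparable to the Lipschitz constant of $\tilde f$. Below, the $W^{1,\infty}$ norm is the sum of the supremum norm and the Lipschitz constant.

\begin{lemma} \label{L.2.1}
If $f\in X_\beta$ and $u:=u[f]$, then $\|\tilde u\|_{W^{1,\infty}}\le C\|f\|_{X_\beta}$ and $\tilde u_2=0$ on $\partial H$.
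\end{lemma}

\begin{proof}
Assume that $\|f\|_{X_\beta}=1$. In $u=\Kin_r*f+\Kout_r*f$, we differentiate $f$ in the first term and the kernel in the second. By \eqref{2.5},
\[
|\partial_ju(x)|\le Cr^{1-2\alpha}\|\partial_jf\|_{L^\infty(B_r(x))}+Cr^{-2\alpha},
\]
where $r>0$ is arbitrary if $j=1$, and $r<x_2$ if $j=2$. Taking $r=1$ for $j=1$ and $r=\frac12\min\{x_2,1\}$ for $j=2$, and using \eqref{2.6}, we get
\[
|\partial_1u|\le C \qquad\text{and}\qquad |\partial_2u|\le C(r^{1-2\alpha-\beta}+r^{-2\alpha})\le Cr^{-2\alpha}\le\frac C{\kappa(x_2)}.
\]
Next we apply the second bound in \eqref{2.4} to $f$ and to its difference quotients in $x_1$. Since $u$ and $\partial_1u$ are bounded, this yields
\[
|u_2|+|\partial_1u_2|\le C\min\{x_2^{1-2\alpha},1\}\le C\kappa(x_2).
\]
Finally, incompressibility gives $|\partial_2u_2|=|\partial_1u_1|\le C$, and hence $|u_2|\le Cx_2$. It follows that $\tilde u$ is bounded and $\tilde u_2$ vanishes on $\partial H$. The entries of $\nabla\tilde u$ are the compositions with $\Lambda$ of
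\[
\partial_1u_1,\qquad \kappa\,\partial_2u_1,\qquad \frac{\partial_1u_2}\kappa,\qquad \partial_2u_2-\frac{\kappa'}{\kappa}u_2,
\]
and these are all bounded by $C$ because $0\le\kappa'(x_2)/\kappa(x_2)\le1/x_2$.
\end{proof}

Fix $\tht_0\in X_\beta$ and $M>0$ with $\|\tht_0\|_{X_\beta}\le M$. For $N,T>0$ with $NT\le1$, let $V_{N,T}$ be the set of continuous $v:[0,T]\times H\to\bbR^2$ that satisfy at each time
\[
\nabla\cdot v=0,\qquad \|\tilde v\|_{W^{1,\infty}}\le N,\qquad \tilde v_2|_{\partial H}=0.
\]
This set is complete in the metric $D(v,v'):=\sup_{[0,T]\times H}|\tilde v-\tilde v'|$.

If $v\in V_{N,T}$, then $|\tilde v_2(t,x)|\le Nx_2$, so the flow $\tilde\Phi_t$ of $\tilde v$ is a bijection of $H$. Both it and its inverse have Lipschitz constants at most $e^{NT}\le e$. The flow $\Phi_t=\Lambda\circ\tilde\Phi_t\circ\Lambda^{-1}$ of $v$ preserves measure because $v$ is locally Lipschitz in $x$ and divergence-free. Therefore
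\[
\tht^v(t,\cdot):=\tht_0\circ\Phi_t^{-1}
\]
has the same $L^1$ and $L^\infty$ norms as $\tht_0$, and $\|\tht^v(t,\cdot)\|_{X_\beta}\le CM$. Moreover, $\tht^v$ is the unique locally Lipschitz solution to $\partial_t\tht+v\cdot\nabla\tht=0$ with initial value $\tht_0$. Indeed, $(t,a)\mapsto(t,\Phi_t(a))$ is locally bi-Lipschitz, so this equation holds almost everywhere if and only if $\partial_t[\tht(t,\Phi_t(a))]=0$ does.

Let $\Gamma v(t,\cdot):=u[\tht^v(t,\cdot)]$. A change of variables gives
\begin{equation} \label{2.7}
\Gamma v(t,x)=\big(\Kin_1*\tht^v(t,\cdot)\big)(x)+\int_H\left[\Kout_1\big(x-\Phi_t(a)\big)-\Kout_1\big(x-\overline{\Phi_t(a)}\big)\right]\tht_0(a)\,da,
\end{equation}
so $\Gamma v$ is continuous by dominated convergence. If $v'\in V_{N,T}$ has flow $\Phi_t'$ and $D:=D(v,v')$, then Gr\"onwall's inequality shows that $\tilde\Phi_t$ and $\tilde\Phi_t'$ differ by at most $eTD$, and so do their inverses. Hence
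\[
|\Phi_t-\Phi_t'|\le eTD \qquad\text{and}\qquad |\tht^v-\tht^{v'}|\le eMTD.
\]
Now \eqref{2.7} bounds $|\Gamma v-\Gamma v'|$ by $CMTD$, while \eqref{2.4} bounds the second component of this difference by $CMTDx_2^{1-2\alpha}$. From this, \eqref{2.6}, and Lemma \ref{L.2.1} we obtain
\begin{equation} \label{2.8}
D(\Gamma v,\Gamma v')\le C_0MT\,D(v,v') \qquad\text{and}\qquad \big\|\widetilde{\Gamma v}(t,\cdot)\big\|_{W^{1,\infty}}\le C_0M,
\end{equation}
with $C_0$ depending only on $\alpha$ and $\beta$. So $\Gamma$ is a contraction on $V_{N,T}$ when $N=C_0M$ and $T=(2C_0M)^{-1}$, and its fixed point $v$ yields a classical solution $\tht^v\in L^\infty([0,T];X_\beta)$.

Conversely, consider any classical solution with initial value $\tht_0$ that is bounded in $X_\beta$ on some initial time interval. It is continuous and bounded in $L^1\cap L^\infty$, so its velocity is continuous in $(t,x)$. By Lemma \ref{L.2.1}, this velocity belongs to $V_{N,T}$ for large $N$ and small $T$, and it is a fixed point of $\Gamma$ by uniqueness for the linear equation. Thus \eqref{2.8} shows that any two such solutions agree for a short time. Restarting at the last time up to which they agree proves uniqueness.

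Finally, restarting the maximal solution at any $t\in[0,T_{\tht_0})$ gives
\[
T_{\tht_0}-t\ge\big(2C_0\|\tht(t,\cdot)\|_{X_\beta}\big)^{-1}.
\]
Since the $L^1$ and $L^\infty$ norms are conserved, this proves both remaining claims in Theorem \ref{T.1.1}(i).

\section{Proofs of Theorems \ref{T.1.1}(ii) and \ref{T.1.2}} \label{S3}

Let us first deduce Theorem \ref{T.1.1}(ii) from Theorem \ref{T.1.2}. Take $\eps<\frac13$, $T$, and $R$ as in the latter, and any $\tht_0\in C_c^\infty(\overline H)$ that is odd in $x_1$ and satisfies \eqref{1.4}. Suppose that $T_{\tht_0}>T$. Since $-\tht(t,-x_1,x_2)$ is also a solution, uniqueness shows that $\tht$ is odd in $x_1$. So $u_1$ vanishes on the vertical axis, and the flow from Section \ref{S2} preserves $Q$ and satisfies \eqref{1.5}. By Theorem \ref{T.1.2} and continuity, $\tht(t,2R(t),x_2)=1$ for $x_2\in(0,R(t))$, whereas $\tht(t,0,x_2)=0$. Hence
\[
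\|\partial_1\tht(t,\cdot)\|_{L^\infty}\ge\frac1{2R(t)}\to\infty \qquad\text{as $t\to T$},
\]
which contradicts $\tht\in L^\infty([0,T];X_\beta)$. Therefore $T_{\tht_0}\le T$.

We now turn to Theorem \ref{T.1.2}. From here on $\alpha\in(0,\frac12)$, and constants $C$ depend only on $\alpha$. Note that $0\le\tht\le1$ on $Q$, as well as $R(0)=\eps$ and $R'=-R^{1-\alpha}$.

\bigskip\noindent
{\bf The deficit and its velocity.}
Let $S:=(0,\eps^2]\times(0,2)$, and split the deficit on $Q$ as
\[
1-\tht=\rho+\sigma, \qquad \rho(t,\cdot):=(1-\tht(t,\cdot))\chi_{\Phi_t(S)}.
\]
Both $\rho$ and $\sigma$ take values in $[0,1]$ and are constant along trajectories. By \eqref{1.4}, \eqref{1.5}, and \eqref{2.4} we have $|u|\le C$, so no particle moves by more than $C\eps^\alpha$ before time $T$. Since $\sigma(0,\cdot)=0$ on $(0,2)^2$, for small $\eps$ and all $t\in[0,T)$ we obtain
\begin{equation} \label{3.1}
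\sigma(t,\cdot)=0 \text{ on $Q\cap B_1$} \qquad\text{and}\qquad x_1\le C\eps^\alpha \text{ whenever $\rho(t,x)>0$}.
\end{equation}

With $x^*:=(x_2,x_1)$ and $P$ from \eqref{2.1}, define for $x,y\in Q$ the kernel
\[
A(x,y):=P(x,y)+P(x^*,y^*).
\]
From $|x-\bar y|=|y-\bar x|$ and \eqref{2.2} we see that
\begin{equation} \label{3.2}
A(x,y)=-A(y,x) \qquad\text{and}\qquad |A(x,y)|\le\frac{12|x|}{|x-y|^{1+2\alpha}(|x-y|+|x|)}.
\end{equation}
We will need two lemmas about this kernel, both of which are proved at the end of the section. The first one identifies the drift.

\begin{lemma} \label{L.3.1}
For all $(t,x)\in[0,T)\times Q$ we have
\[
u_2(t,x)-u_1(t,x)\ge\int_QA(x,y)\tht(t,y)\,dy \qquad\text{and}\qquad \int_QA(x,y)\,dy\ge2|x|^{1-2\alpha}.
\]
\end{lemma}

If $|y|\ge1$, then $|x-y|+|x|\ge\frac12(|x-y|+1)$. So \eqref{3.1}, \eqref{3.2}, and \eqref{2.3} give $\int_Q|A(x,y)|\sigma(t,y)\,dy\le C|x|$. Substituting $\tht=1-\sigma-\rho$ into Lemma \ref{L.3.1} now yields
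\begin{equation} \label{3.3}
u_2(t,x)-u_1(t,x)\ge2|x|^{1-2\alpha}-C|x|-\int_QA(x,y)\rho(t,y)\,dy.
\end{equation}

\bigskip\noindent
{\bf The weighted integral.}
Fix $\delta\in(0,\eps)$, whose only purpose is to truncate the singularity in \eqref{1.3}, and consider only times $t$ with $R(t)\ge\delta$. With $s_+:=\max\{s,0\}$, let
\[
\varphi(s):=\frac1{\delta^2+s_+^2},\qquad \tau(t,x):=R(t)+x_2-x_1,\qquad F(t):=\int_Q\varphi(\tau(t,x))\rho(t,x)\,dx.
\]
Since $\tau(0,x)\ge\frac\eps2+x_2$ on $S$, we have
\begin{equation} \label{3.4}
F(0)\le\eps^2\int_0^\infty\left(\frac\eps2+x_2\right)^{-2}dx_2=2\eps.
\end{equation}
Differentiating $F(t)=\int_S\varphi(\tau(t,\Phi_t(a)))\rho(0,a)\,da$, and dropping $t$ from the notation, we find that
\begin{equation} \label{3.5}
F'=\int_Q\left[R^{1-\alpha}-(u_2-u_1)\right]w\rho\,dx, \qquad\text{where}\quad w:=-\varphi'(\tau)=\frac{2\tau_+}{(\delta^2+\tau^2)^2}\ge0.
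\end{equation}
From these formulas, $\delta\le R$, and $|\tau-R|\le|x|$ on $Q$ we obtain
\begin{align}
\tau w\le2\varphi(\tau) \quad\text{and}\quad \varphi(\tau)\ge\tfrac12(R+|x|)^{-2} & \qquad\text{on $Q$}, \label{3.6}\\
C^{-1}R^{-3}\le w\le CR^{-3} \quad\text{and}\quad |\nabla w|\le CR^{-4} & \qquad\text{on $Q\cap B_{R/2}$}. \label{3.7}
\end{align}

Near the origin, the last term in \eqref{3.3} need not be small compared to the first. Our second lemma shows that it does become small after integration against $w\rho$, provided $F$ is small.

\begin{lemma} \label{L.3.2}
At any time when $R\ge\delta$ and $F\le1$, we have
\[
\int_Q\int_Qw(x)A(x,y)\rho(x)\rho(y)\,dy\,dx\le CF^{\frac12-\alpha}\int_Q|x|^{1-2\alpha}w\rho\,dx.
\]
\end{lemma}

As for the middle term in \eqref{3.3}, wherever $\rho>0$ we have by \eqref{3.1}
\[
|x|\le\tau+2x_1\le\tau+C\eps^{2\alpha^2}|x|^{1-2\alpha},
\]
and $\int_Q\tau w\rho\,dx\le2F$ by \eqref{3.6}. So when $F\le1$, inserting \eqref{3.3} into \eqref{3.5} gives
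\[
F'\le\int_Q\left[R^{1-\alpha}-\left(2-C\eps^{2\alpha^2}-CF^{\frac12-\alpha}\right)|x|^{1-2\alpha}\right]w\rho\,dx+CF.
\]
Hence there is $\eta\in(0,1]$, depending only on $\alpha$, such that if $\eps$ is small and $F\le\eta$, then
\[
F'\le\int_Q\left[R^{1-\alpha}-|x|^{1-2\alpha}\right]w\rho\,dx+C.
\]
Since $(1+\alpha)(1-2\alpha)\le1-\alpha$ and $R\le1$, the last bracket can be positive only if $|x|<R^{1+\alpha}$. For small $\eps$, this disk is contained in $B_{R/2}$, so \eqref{3.7} and $\rho\le1$ show that
\begin{equation} \label{3.8}
F'\le CR^{1-\alpha}R^{-3}R^{2+2\alpha}+C=CR^\alpha+C\le C \qquad\text{whenever $F\le\eta$}.
\end{equation}

No constant above depends on $\delta$ or $\eps$. We can therefore require $\eps$ to be so small that $2\eps+CT<\eta$, with the last constant from \eqref{3.8}. Then \eqref{3.4} and \eqref{3.8} show that $F$ cannot reach $\eta$ while $R\ge\delta$. Since $\varphi=\delta^{-2}$ on $(-\infty,0]$, it follows that
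\[
\int_{\{x\in Q\,|\,x_2<x_1-R(t)\}}\rho(t,x)\,dx\le\delta^2F(t)\le\delta^2
\]
for all $t\in[0,T)$ and $\delta\in(0,R(t))$. Letting $\delta\to0$, and recalling that $\rho=1-\tht$ on $Q\cap B_1$ by \eqref{3.1}, we obtain Theorem \ref{T.1.2}.

\bigskip\noindent
{\bf Proofs of the two lemmas.}
Both lemmas concern a fixed time, which we again suppress.

\begin{proof}[Proof of Lemma \ref{L.3.1}]
For $x,y\in Q$, the number $P(x,(-y_1,y_2))$ has the sign of $-y_1-x_1<0$. Since $\tht$ is odd in $x_1$ and non-negative on $Q$, we get
\[
u_2(x)=\int_Q\big[P(x,y)-P(x,(-y_1,y_2))\big]\tht(y)\,dy\ge\int_QP(x,y)\tht(y)\,dy.
\]
The odd extension of $\tht$ to $\bbR^2$ is odd in both variables, and
\[
u_2(x)=\int_{\bbR^2}\frac{y_1-x_1}{|x-y|^{2+2\alpha}}\tht(y)\,dy,\qquad -u_1(x)=\int_{\bbR^2}\frac{y_2-x_2}{|x-y|^{2+2\alpha}}\tht(y)\,dy.
\]
So exchanging the two coordinates yields $-u_1(x)\ge\int_QP(x^*,y^*)\tht(y)\,dy$, and the first claim follows.

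Next let $g(s):=\frac1{2\alpha}(x_1^2+s^2)^{-\alpha}$. The function $P(x,\cdot)$ is integrable by \eqref{2.2} and \eqref{2.3}. Integrating it first in $y_1$, and then using that $g(s)\to0$ as $s\to\infty$, we obtain
\[
\int_QP(x,y)\,dy=\int_0^\infty\big[g(y_2-x_2)-g(y_2+x_2)\big]\,dy_2=\int_{-x_2}^{x_2}g(s)\,ds\ge\frac{x_2}{\alpha|x|^{2\alpha}}.
\]
Adding the same bound at $x^*$ gives $\int_QA(x,y)\,dy\ge\alpha^{-1}(x_1+x_2)|x|^{-2\alpha}\ge2|x|^{1-2\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.3.2}]
We may assume that $F>0$, since otherwise $\rho=0$ almost everywhere. The double integral converges absolutely by \eqref{3.2}, because $w$ and $\rho$ are bounded and $\rho$ has bounded support. Write
\[
w(x)=\min\{w(x),w(y)\}+(w(x)-w(y))_+.
\]
The first term is symmetric in $x$ and $y$, so it contributes nothing because $A$ is antisymmetric. For the second term, let $d:=|x-y|$ and $\ell:=R+|x|$. We claim that
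\begin{equation} \label{3.9}
(w(x)-w(y))_+\le Cw(x)\frac{d+|x|}{d+\ell}.
\end{equation}
If $d+|x|\ge\frac R2$, then the fraction is at least $\frac13$, and \eqref{3.9} follows from $w\ge0$. Otherwise $x,y\in Q\cap B_{R/2}$ and $d+\ell\le2R$, so \eqref{3.9} holds because \eqref{3.7} gives $|w(x)-w(y)|\le Cw(x)d/R$.

By \eqref{3.2} and \eqref{3.9}, the double integral is at most
\[
C\int_Q|x|\,I(x)w(x)\rho(x)\,dx, \qquad\text{where}\quad I(x):=\int_Q\frac{\rho(y)}{d^{1+2\alpha}(d+\ell)}\,dy.
\]
We split $I(x)$ at $d=\lambda\ell$, with $\lambda:=\sqrt F\le1$. Since $\rho\le1$, the region $d<\lambda\ell$ contributes at most $C\lambda^{1-2\alpha}\ell^{-2\alpha}$. When $d\ge\lambda\ell$, we have $d\ge\frac\lambda2(d+\ell)$. Together with $d+\ell\ge R+|y|$ and \eqref{3.6}, this gives
\[
\frac1{d^{1+2\alpha}(d+\ell)}\le\frac{2}{\lambda(\lambda\ell)^{2\alpha}(d+\ell)^2}\le4\lambda^{-1-2\alpha}\ell^{-2\alpha}\varphi(\tau(y)).
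\]
Therefore
\[
I(x)\le C\left(\lambda^{1-2\alpha}+\lambda^{-1-2\alpha}F\right)\ell^{-2\alpha}\le CF^{\frac12-\alpha}|x|^{-2\alpha},
\]
which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
H.~Bahouri and J.-Y.~Chemin,
\textit{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides},
Arch. Rational Mech. Anal. {\bf 127} (1994), 159--181.

\bibitem{CCF}
A.~C\'ordoba, D.~C\'ordoba, and M.A.~Fontelos,
\textit{Formation of singularities for a transport equation with nonlocal velocity},
Ann. of Math. (2) {\bf 162} (2005), 1377--1389.

\bibitem{GanPat}
F.~Gancedo and N.~Patel,
\textit{On the local existence and blow-up for generalized SQG patches},
Ann. PDE {\bf 7} (2021), Paper No. 4.

\bibitem{ISG}
D.~Iftimie, T.C.~Sideris, and P.~Gamblin,
\textit{On the evolution of compactly supported planar vorticity},
Comm. Partial Differential Equations {\bf 24} (1999), 1709--1730.

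\bibitem{JeoZla}
J.~Jeon and A.~Zlato\v s,
\textit{Well-posedness and finite time singularity for touching g-SQG patches on the plane},
arXiv:2509.01687.

\bibitem{JKY}
I.-J.~Jeong, J.~Kim, and Y.~Yao,
\textit{On well-posedness of $\alpha$-SQG equations in the half-plane},
arXiv:2305.04300.

\bibitem{KRYZ}
A.~Kiselev, L.~Ryzhik, Y.~Yao, and A.~Zlato\v s,
\textit{Finite time singularity for the modified SQG patch equation},
Ann. of Math. (2) {\bf 184} (2016), 909--948.

\bibitem{KS}
A.~Kiselev and V.~\v Sver\'ak,
\textit{Small scale creation for solutions of the incompressible two-dimensional Euler equation},
Ann. of Math. (2) {\bf 180} (2014), 1205--1220.

\bibitem{Mar}
C.~Marchioro,
\textit{Bounds on the growth of the support of a vortex patch},
Comm. Math. Phys. {\bf 164} (1994), 507--524.

\bibitem{MTXX}
Q.~Miao, C.~Tan, L.~Xue, and Z.~Xue,
\textit{Local regularity and finite-time singularity for a class of generalized SQG patches on the half-plane},
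arXiv:2410.19273.

\bibitem{Zla}
A.~Zlato\v s,
\textit{Local regularity and finite time singularity for the generalized SQG equation on the half-plane},
arXiv:2305.02427.

\end{thebibliography}
\end{document}
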